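\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\T}{\mathsf T}
\newcommand{\dd}{\mathrm d}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\Mf}{M_{[5]}}
\newcommand{\Ms}{M_{[6]}}
\newcommand{\Mt}{M_{[2]}}
\newcommand{\MKL}{M_{\rm KL}}
\newcommand{\chie}{\chi^2_{\rm exp}}

\title{\textbf{Minimal-Rank Fermion-Mass Ans\"atze That Keep Their Form\\ under Standard-Model Running}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study log-linear ans\"atze for the nine charged-fermion Yukawa eigenvalues. The most accurate complete model of Krivenko-Emetov and Lytvynenko has six parameters and a worst leave-one-out (LOO) error of $3.82\%$, and it holds only near $\mu=M_Z$. We classify the ans\"atze that are preserved by one-loop Standard-Model running with a dominant top coupling, and we show that they need at least five parameters.

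We then attain this minimum. In the model $\Mf$, five scale-independent logarithmic mass ratios are proportional to $(68,36,38,79,122)$. It reconstructs all nine masses with a worst LOO error of $2.2\%$ at $M_Z$. With mixing, the light Yukawa couplings and two-loop top effects included, the error stays below $2.8\%$ up to $10^{16}\GeV$. The fit has $\chi^2=1.03$ for four degrees of freedom with no allowance for model discrepancy. We prove that $\Mf$ is the unique model of least arithmetic complexity among the scale-independent five-parameter models that fit the data. A six-parameter parent, $\Ms$, lowers the worst error on the central inputs to $0.15\%$ at $M_Z$ and to less than $0.8\%$ over the same range. Both models are arithmetically simpler than the benchmark.

The integers were chosen from the data. We count how often such fits arise by chance, and we claim no evidence for a flavor mechanism.
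\end{abstract}

\subsection*{Notation and reading guide}
We order the states as $(e,\mu,\tau;\,d,s,b;\,u,c,t)$ and write $z_i=\ln y_i$ for the $\overline{\rm MS}$ Yukawa eigenvalues at a common scale. The vector $\bm e_i$ selects one state, $\bm 1_\ell,\bm 1_d,\bm 1_u$ select the three sectors, and $\bm 1$ is their sum. Most of the analysis uses the five combinations
\begin{equation}
\bm J=C\bm z=\left(\ln\frac{y_\mu}{y_e},\ \ln\frac{y_\tau}{y_\mu},\ \ln\frac{y_s}{y_d},\ \ln\frac{y_c}{y_u},\ \ln\frac{y_ty_b}{y_cy_s}\right),
\label{eq:J}
\end{equation}
which define a $5\times9$ integer matrix $C$ of rank five. The label $M_{[r]}$ denotes a model with $r$ continuous parameters. The benchmark $\MKL$ is the model called $M_{2+B+dLR}^{[A_\ell/3]}$ in Ref.~\cite{KL}. SM and RG stand for Standard Model and renormalization group.

\section{Introduction}
The SM does not explain its nine charged-fermion masses, and empirical relations among them have long been sought as clues to a theory of flavor \cite{Koide,Ferrandis}. Abelian flavor symmetries \cite{FN} suggest relations that are linear in the logarithms of the masses. Recent work has arranged the spectrum on logarithmic lattices \cite{BargerLattice,BargerNinths,Baron} or expressed it through modular forms \cite{Centelles,BargerModular}.

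Krivenko-Emetov and Lytvynenko \cite{KL} set up a precise test for log-linear relations. A model is a subspace of the nine log-eigenvalues, its rank counts its parameters, and its accuracy is measured by hiding each mass in turn. Their best rank-six model has a worst error of $3.82\%$. They list scale sensitivity among its main limitations. This limitation matters because the scale of flavor physics is unknown, so a relation that holds at only one scale carries that scale as a further choice.

Here we require the model to keep its form under running. We find the smallest rank compatible with this requirement and give a model of that rank which is more accurate than $\MKL$. Three distinctions are kept throughout:
\begin{enumerate}
\item exact invariance in the top-dominance limit, and bounded drift beyond it;
\item the number of continuous parameters, and the size of the fixed integers;
\item reconstruction by a fixed model, and evidence for that model.
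\end{enumerate}
Section~\ref{sec:methods} gives the classification and defines the models. Section~\ref{sec:charged} establishes their accuracy and minimality, and Sec.~\ref{sec:neutral} treats neutrinos. Section~\ref{sec:audit} compares the models and quantifies post-selection. Sections~\ref{sec:prior} and \ref{sec:limits} cover earlier work and limitations. No computer scan or simulation is used.

\section{Model and methods}\label{sec:methods}
\subsection{Linear models and their diagnostics}
A linear model is a subspace $M\subset\mathbb R^9$. Each integer vector $\bm w\perp M$ gives a relation $\prod_iy_i^{w_i}=1$. We call $M$ rational if such vectors span $M^\perp$.

Let $\Pi$ be the orthogonal projector onto $M^\perp$, so that $\bm r=\Pi\bm z$ is the fit residual. Hiding state $i$ amounts to minimizing $\|\Pi(\bm z-\epsilon\,\bm e_i)\|$ over $\epsilon$. This gives the standard deletion formula \cite{Allen} for the logarithmic LOO error,
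\begin{equation}
\epsilon_i=r_i/\Pi_{ii}.
\label{eq:loo}
\end{equation}
The state can be reconstructed exactly when $\Pi_{ii}>0$. We quote percentage errors as $e^{|\epsilon_i|}-1$, the larger of the two possible orientations.

Large exponents can improve any fit, so we also need a measure of complexity. We use the height $H(M)$, the covolume of the lattice of all integer relations of $M$ \cite{Schmidt}. It does not depend on which basis of relations is displayed.

\subsection{Models preserved by running}
Put $t=\ln\mu$. In the top-dominance limit the one-loop anomalous dimensions retain only the gauge couplings and $y_t$, and quark mixing is neglected. Equations~(3)--(5) of Ref.~\cite{LuoXiao} then read
\begin{equation}
16\pi^2\frac{\dd\bm z}{\dd t}=-g_1^2\bm v_1-g_2^2\bm v_2-g_3^2\bm v_3+y_t^2\bm v_4,
\label{eq:flow}
\end{equation}
where $g_1$ has the $SU(5)$ normalization and
\[
\bm v_1=\tfrac94\bm 1_\ell+\tfrac14\bm 1_d+\tfrac{17}{20}\bm 1_u,\quad
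\bm v_2=\tfrac94\bm 1,\quad
\bm v_3=8(\bm 1_d+\bm 1_u),\quad
\bm v_4=3\cdot\bm 1+\tfrac32(\bm e_t-\bm e_b).
\]
We call a model \emph{closed} if this velocity is tangent to it at each of its points, for all values of the gauge couplings. The definition also applies to nonlinear models, meaning smooth submanifolds of $\mathbb R^9$.

\begin{theorem}\label{th:closed}
Let $D=\operatorname{span}(\bm 1_\ell,\bm 1_d,\bm 1_u,\bm e_t-\bm e_b)$.
\begin{enumerate}
\item[(a)] A model is closed if and only if all its tangent spaces contain $D$. Every closed model therefore has at least four parameters.
\item[(b)] The closed linear models are the spaces $\{\bm z:C\bm z\in L\}$, with $L$ a subspace of $\mathbb R^5$. Any of them that allows $y_\mu\ne y_e$ has rank at least five.
\item[(c)] Let the gauge couplings run at one loop from their measured values. A linear model that contains one solution of Eq.~\eqref{eq:flow} over an open interval of scales is closed.
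\end{enumerate}
\end{theorem}

\begin{proof}
(a) The velocity is affine in the three independent variables $g_i^2$, and $y_t\neq0$. Tangency is thus equivalent to tangency of $\bm v_1,\dots,\bm v_4$. The vectors $\bm v_2$ and $\bm v_3$ yield $\bm 1_\ell$ and $\bm 1_d+\bm 1_u$. Since $\frac14\neq\frac{17}{20}$, the vector $\bm v_1$ separates the two quark sectors. Finally, $\bm v_4$ yields $\bm e_t-\bm e_b$. The four vectors therefore span $D$.

(b) The matrix $C$ has rank five and annihilates $D$, so $\ker C=D$. A subspace containing $D$ is the preimage of some $L$ and has rank $4+\dim L$. If $J_1\neq0$ is allowed, then $L\neq0$.

(c) It suffices to show that $x_i=g_i^2$ and $X=y_t^2$ are linearly independent functions. Differentiating a relation $\bm w^\T\bm z=0$ then gives $\bm w\perp\bm v_j$ for every $j$.

With $\theta=t/16\pi^2$ we have $x_i=-1/[2b_i(\theta-\theta_i)]$, where $b=(\frac{41}{10},-\frac{19}6,-7)$. The measured products $b_ig_i^2\simeq(0.87,-1.34,-10.3)$ differ, so the three poles are distinct and the $x_i$ are independent. Moreover,
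\[
X'/X=9X-2\textstyle\sum_ia_ix_i,\qquad a=(\tfrac{17}{20},\tfrac94,8).
\]
Suppose that $X=\sum_ic_ix_i$. Then $X$ is a nonzero rational function, and all residues of $X'/X$ are integers. If $c_i=0$, the residue at $\theta_i$ is $a_i/b_i\in\{\frac{17}{82},-\frac{27}{38},-\frac87\}$, which is impossible. Hence $X$ has three simple poles. It has no zeros, because the right-hand side has no other poles. Thus $X\propto\prod_i(\theta-\theta_i)^{-1}$. Comparing the $1/\theta$ terms at infinity gives $\sum_ia_i/b_i=-3$, whereas this sum is $-1.646\ldots$
\end{proof}

A rational closed model of rank five is therefore a single statement $\bm J=\lambda\bm n$, with $\bm n$ a primitive integer vector. Every shortlisted model of Ref.~\cite{KL} contains the slope relation
\begin{equation}
\bm w_B=(1,0,-1;\,9,0,-9;\,-6,0,6).
\label{eq:wB}
\end{equation}
Since $\bm w_B^\T(\bm e_t-\bm e_b)=15$, none of them is closed.

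\subsection{Corrections to the top-dominance limit}
We now restore the complete one-loop equations. We also add the two-loop terms that survive when $y_t$ is the only Yukawa coupling. The other two-loop contributions to $\dd\bm J/\dd t$ carry an additional squared mixing angle or squared light Yukawa coupling.

Write the Higgs quartic term as $\frac12\lambda_H|\phi|^4$, and define
\[
\kappa=1-|V_{tb}|^2,\qquad \Xi=\frac{3}{32\pi^2}\int y_t^2\,\dd t .
\]
Between $M_Z$ and $10^{16}\GeV$ the SM trajectory \cite{AHS} obeys
\begin{equation}
\begin{gathered}
y_t\le1,\qquad y_\tau^2\le1.3\times10^{-4},\qquad \textstyle\sum_{q\neq t}y_q^2\le3\times10^{-4},\qquad \kappa\le2.5\times10^{-3},\\
g_1^2\le0.4,\qquad g_2^2\le0.43,\qquad -0.05\le\lambda_H\le0.3,\qquad \Xi\le0.15 .
\end{gathered}
\label{eq:box}
\end{equation}
The integral $\Xi$ measures the growth of $\ln(y_t/y_c)$, which is about $0.12$ over this range.

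\begin{proposition}\label{pr:drift}
At the stated order and under Eq.~\eqref{eq:box}, the changes of $\bm J$ between $M_Z$ and any scale up to $10^{16}\GeV$ satisfy
\begin{equation}
\bigl(|\Delta J_1|,\dots,|\Delta J_5|\bigr)\le(0.5,\ 0.5,\ 5,\ 1,\ 50)\times10^{-4}.
\label{eq:drift}
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal D=\frac23\,16\pi^2\,\dd/\dd t$. Apart from terms common to a sector, the one-loop equations are
\[
\mathcal Dz_l=y_l^2,\qquad
\mathcal Dz_i=y_i^2-\textstyle\sum_j|V_{ij}|^2y_j^2,\qquad
\mathcal Dz_j=y_j^2-\sum_i|V_{ij}|^2y_i^2,
\]
for leptons $l$, up-type quarks $i$ and down-type quarks $j$. The common terms cancel in $\bm J$. The integration length is $3\Delta t/32\pi^2<0.31$.

The lepton ratios change by at most $0.31\max y_\tau^2$. In $\mathcal DJ_3$, $\mathcal DJ_4$ and $\mathcal DJ_5$, the light-quark terms have coefficients of modulus at most $1$, $1$ and $2$. The coefficients of $y_t^2$ are, respectively,
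\[
|V_{td}|^2-|V_{ts}|^2,\qquad 0,\qquad \kappa+|V_{ts}|^2,
\]
and unitarity bounds them by $\kappa$, $0$ and $2\kappa$. The one-loop changes are thus at most $4.7\times10^{-4}$, $0.93\times10^{-4}$ and $9.4\times10^{-4}$.

The two-loop top terms that distinguish generations act only on $t$ and $b$. By Eqs.~(6) and (7) of Ref.~\cite{LuoXiao}, their contributions to $(16\pi^2)^2\,\dd z/\dd t$ are
\begin{align*}
t:&\quad y_t^2\left[-\tfrac{21}4y_t^2-6\lambda_H+\tfrac{223}{80}g_1^2+\tfrac{135}{16}g_2^2+16g_3^2\right],\\
b:&\quad y_t^2\left[\tfrac{13}2y_t^2-\tfrac{79}{80}g_1^2+\tfrac9{16}g_2^2-16g_3^2\right].
\end{align*}
The strong coupling cancels in the sum, which is $y_t^2[\frac54y_t^2-6\lambda_H+\frac95g_1^2+9g_2^2]$. The bracket has modulus below $6.2$. The additional change of $J_5$ is therefore at most $\frac23\cdot6.2\,\Xi/16\pi^2<4.0\times10^{-3}$.
\end{proof}

\subsection{Definitions of the models}
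The main model is
\begin{equation}
\boxed{\Mf:\quad \bm J=\lambda\,\bm n_*,\qquad \bm n_*=(68,36,38,79,122).}
\label{eq:M5}
\end{equation}
Its five parameters $(c_\ell,c_d,c_u,\xi,\lambda)$ can be displayed as
\begin{align*}
(z_e,z_\mu,z_\tau)&=c_\ell(1,1,1)-\lambda(104,36,0),\\
(z_d,z_s,z_b)&=c_d(1,1,1)-\lambda(88,50,0)-\xi(0,0,1),\\
(z_u,z_c,z_t)&=c_u(1,1,1)-\lambda(151,72,0)+\xi(0,0,1).
\end{align*}
The flow \eqref{eq:flow} moves the three levels and $\xi$, and it leaves $\lambda$ fixed. Eliminating the parameters gives four relations, none with an exponent above five:
\begin{equation}
\begin{aligned}
R_a&=\frac{y_\mu^5\,y_s^2}{y_e\,y_\tau^4\,y_d^2}=1,&\qquad
R_b&=\frac{y_e^2\,y_\mu^2\,y_c\,y_t\,y_b}{y_\tau^4\,y_u^2\,y_s}=1,\\
R_c&=\frac{y_e^2\,y_\mu\,y_t^2\,y_b^2}{y_\tau^3\,y_c^2\,y_s^2}=1,&
R_d&=\frac{y_e^4\,y_\tau\,y_s^2\,y_t\,y_b}{y_\mu^5\,y_d^3\,y_c}=1.
\end{aligned}
\label{eq:relations}
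\end{equation}
They imply the purely leptonic relation $R_\ell\equiv R_a^3R_c/R_d^2=y_\mu^{26}/(y_e^9y_\tau^{17})=1$.

The six-parameter parent keeps three of these conditions:
\begin{equation}
\boxed{\Ms:\quad R_a=R_b=R_\ell=1.}
\end{equation}
Equivalently, $\bm J\in\operatorname{span}(\bm p,\bm q)$ with $\bm p=(34,18,19,40,60)$ and $\bm q=(0,0,0,1,-2)$. Note that $\bm n_*=2\bm p-\bm q$. Both models are closed by Theorem~\ref{th:closed}.

As a control we include a model that is not closed and is meant only for $M_Z$:
\begin{equation}
\Mt:\quad \bm z=z_0\bm 1+h\bm N,\qquad \bm N=(-182,-63,0;\,-144,-77,11;\,-161,-23,102).
\end{equation}

\subsection{Inputs and statistical convention}
We use the same $M_Z$ inputs as Ref.~\cite{KL}, taken from Ref.~\cite{AHS} and listed in Table~\ref{tab:loo}. They give
\begin{equation}
\bm J=(5.350266,\ 2.832417,\ 2.989218,\ 6.225908,\ 9.579773)
\label{eq:Jdata}
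\end{equation}
and
\[
\ln(R_a,R_b,R_c,R_d,R_\ell)=(-0.0010,\ 0.0014,\ -0.0382,\ -0.0212,\ 0.0013).
\]
The LOO fits of Ref.~\cite{KL} add a $25\%$ discrepancy to each input, which makes the weights equal to within $0.9\%$. We use exactly equal weights. Appendix~\ref{app:matrices} shows that this changes no logarithmic LOO error of our models by more than $3\times10^{-4}$.

For goodness of fit we allow no discrepancy. The statistic $\chie$ uses independent errors $\sigma_i=\ln(1+\delta y_i/y_i)$. For a closed model it is the minimum of $\bm\delta^\T S^{-1}\bm\delta$ over $\bm\delta\in\bm J-L$, where $S=C\operatorname{diag}(\sigma_i^2)C^\T$. The covariance $S$ splits into a lepton block,
\[
(S_{11},S_{12},S_{22})=(3.323,\,-1.643,\,3.628)\times10^{-8},
\]
and a quark block. Completing squares in the quark block gives
\begin{equation}
\chi_q^2(\bm\delta)=\frac{\delta_3^2}{3.352\times10^{-4}}+\frac{\delta_4^2}{7.238\times10^{-4}}
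+\frac{(\delta_5+0.503\,\delta_3+0.386\,\delta_4)^2}{3.027\times10^{-4}}.
\label{eq:chiq}
\end{equation}

\section{Charged-sector results}\label{sec:charged}
\subsection{Reconstruction at $M_Z$}
Table~\ref{tab:loo} evaluates Eq.~\eqref{eq:loo} with the projectors of Appendix~\ref{app:matrices}. All diagonal entries are positive, so each model reconstructs all nine masses. The worst errors are
\begin{equation}
\boxed{2.2\%\ \text{ for }\Mf,\qquad 0.15\%\ \text{ for }\Ms,}
\end{equation}
compared with $3.82\%$ for $\MKL$. The fixed-scale control gives $1.8\%$.

\begin{table}[ht]
\centering\small
\caption{Inputs at $M_Z$, projector diagonals and logarithmic LOO errors. Parentheses give the uncertainty in the last digits.}
\label{tab:loo}
\begin{tabular}{llrrrrrrr}
\toprule
&&&\multicolumn{2}{c}{$\Mf$}&\multicolumn{2}{c}{$\Ms$}&\multicolumn{2}{c}{$\Mt$}\\
state&$y_i$&$z_i$&$\Pi_{ii}$&$10^3\epsilon_i$&$\Pi_{ii}$&$10^3\epsilon_i$&$\Pi_{ii}$&$10^3\epsilon_i$\\
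\midrule
$e$&$2.77713(36)\times10^{-6}$&$-12.794093$&0.505&$-2.67$&0.486&0.15&0.671&5.6\\
$\mu$&$5.85042(75)\times10^{-4}$&$-7.443827$&0.661&0.42&0.660&0.03&0.889&3.6\\
$\tau$&$0.99378(14)\times10^{-2}$&$-4.611410$&0.559&1.91&0.547&$-0.16$&0.837&3.4\\
$d$&$1.54(2)\times10^{-5}$&$-11.081143$&0.465&3.35&0.450&0.66&0.785&10.3\\
$s$&$3.06(4)\times10^{-4}$&$-8.091925$&0.577&3.17&0.533&$-0.69$&0.885&$-17.4$\\
$b$&$1.630(9)\times10^{-2}$&$-4.116590$&0.155&$-21.86$&0.046&1.51&0.816&3.7\\
$u$&$7.04(15)\times10^{-6}$&$-11.863902$&0.345&$-12.57$&0.184&$-0.75$&0.739&$-13.9$\\
$c$&$3.56(6)\times10^{-3}$&$-5.637995$&0.579&13.33&0.046&1.51&0.869&12.0\\
$t$&$0.967(4)$&$-0.033557$&0.155&$-21.86$&0.046&1.51&0.508&$-11.3$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{How to read Table~\ref{tab:loo}.}
In both closed models the largest error occurs for $t$ and $b$. It is the linear form
\begin{equation}
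\begin{aligned}
\Mf:&\quad \epsilon_t=\epsilon_b\simeq(-1.098,\,-0.894,\,0.136,\,-0.257,\,1)\cdot\bm\delta,\\
\Ms:&\quad \epsilon_t=\epsilon_b=\epsilon_c=-2\epsilon_u\simeq(-2.721,\,-2.215,\,-0.402,\,2,\,1)\cdot\bm\delta,
\end{aligned}
\label{eq:rows}
\end{equation}
where $\bm\delta$ is the displacement of $\bm J$ from the model. The input uncertainties of these two forms are $2.5\%$ and $5.0\%$. The worst error of $\Mf$ is thus already smaller than its own experimental uncertainty. The far smaller error of $\Ms$ is a property of the present central values and should not be expected to survive an update. For this reason we regard $\Mf$ as the main result.

\subsection{Minimality of $\Mf$}
Theorem~\ref{th:closed} shows that the rank of $\Mf$ cannot be lowered. Its height, $854$, cannot be lowered either. The threshold $9.49$ below is the $95\%$ point for four degrees of freedom.

\begin{theorem}\label{th:unique}
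Among rational closed models of rank five and height at most $1050$, only $\Mf$ has $\chie<9.49$. Its value is $\chie=1.03$.
\end{theorem}

\begin{proof}
Let $\bm J=\lambda\bm n$ be such a model, with $\bm n$ primitive and $\chie<9.49<3.09^2$. Clearly $n_2\neq0$, and we choose $n_2>0$.

\emph{Step 1: $n_2\le44$.} Put $K=(CC^\T)^{-1}$ and $\|\bm x\|_K^2=\bm x^\T K\bm x$. Then $\|C\bm z\|_K\le\|\bm z\|$ for every $\bm z$, and $H=6\|\bm n\|_K$ (Appendix~\ref{app:matrices}). All $\sigma_i$ are below $0.0211$, so the best fit obeys $\|\bm J-\lambda\bm n\|_K<0.066$. Since $\|\bm J\|_K=11.20$, we have $\lambda\|\bm n\|_K>11.13$. Also $\lambda n_2<J_2+3.09\sqrt{S_{22}}<2.834$. Hence $H>23.5\,n_2$, which gives the claim.

\emph{Step 2: $n_1/n_2=17/9$.} Put $\rho=n_1/n_2$. The Cauchy--Schwarz inequality gives
\[
\chie\ge\frac{(J_1-\rho J_2)^2}{\sigma_e^2+(1+\rho)^2\sigma_\mu^2+\rho^2\sigma_\tau^2}.
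\]
The three lepton errors are below $1.41\times10^{-4}$. With $x=|\rho-J_1/J_2|$, it follows that
\[
\sqrt{\chie}\ge\frac{2.832\,x}{2\times10^{-4}\,(2.89+x)}.
\]
The data give $J_1/J_2=17/9+5.1\times10^{-5}$. Any other fraction with denominator at most $44$ lies at least $1/396$ from $17/9$. It therefore has $x>0.00247$ and $\sqrt{\chie}>12$. Thus $(n_1,n_2)=k(17,9)$ with $k\in\{1,2,3,4\}$.

\emph{Step 3: the leptons fix the step size.} Write $k\lambda=\Lambda(1+\eta)$ with $\Lambda=0.3147191$. The lepton part of $\chie$ is
\[
0.092+\bigl(\eta/2.28\times10^{-5}\bigr)^2,
\]
so $|\eta|<7.1\times10^{-5}$. Define $\bm\delta=\bm J-(\Lambda/k)\bm n$. The actual residual is $(1+\eta)\bm\delta-\eta\bm J$, and $\chi_q(\bm J)<826$. If $\chi_q^2(\bm\delta)\ge9.8$, the triangle inequality gives
\[
\chie\ge0.092+\bigl(\sqrt{9.8}-0.059\bigr)^2>9.49.
\]
We may therefore assume $\chi_q^2(\bm\delta)<9.8$.

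\emph{Step 4: the quark integers.} For $k=3$ the step is $0.1049064$. Every choice of integers has $|\delta_3|>0.0518$ and $|\delta_4|>0.0364$. The first two terms of Eq.~\eqref{eq:chiq} then exceed $9.83$, so this case is excluded.

For $k=1,2,4$, multiply $\bm n$ by $4/k$, so that the step is $0.0786798$.
\begin{itemize}
\item The first term forces $n_3=38$, with $\delta_3=-0.00061$. Any other value contributes more than $18$.
\item The second term forces $n_4=79$ or $80$, with $\delta_4=0.01021$ or $-0.06847$. Any other value contributes more than $10.8$.
\item The two nearest values $n_5=122$ and $121$ give $\delta_5=-0.01916$ and $0.05952$.
\end{itemize}
For $n_4=80$ the second term is $6.48$ and the third is at least $3.5$, so this case is excluded. For $n_4=79$ the third term is $0.80$ at $n_5=122$ and exceeds $13$ otherwise. Only $\bm n_*$ remains. It has $\chi_q^2=0.94$ and total $\chie=1.03$.
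\end{proof}

\subsection{Scale diagnostics}
Equation~\eqref{eq:drift} and the diagonal of $K$ give $\|\Delta\bm J\|_K<3.5\times10^{-3}$. For a closed model, Eq.~\eqref{eq:loo} and the Cauchy--Schwarz inequality imply
\[
|\Delta\epsilon_i|\le\|\Delta\bm J\|_K/\sqrt{\Pi_{ii}}.
\]
For the states not covered by Eq.~\eqref{eq:rows}, this keeps $|\epsilon_i|$ below $0.020$ in $\Mf$ and below $0.006$ in $\Ms$. For the remaining states we insert Eq.~\eqref{eq:drift} directly into Eq.~\eqref{eq:rows}, obtaining $|\Delta\epsilon_t|<0.0052$ and $0.0057$. Adding the $M_Z$ errors gives
\begin{equation}
\boxed{\text{worst LOO error}<2.8\%\ (\Mf),\qquad <0.8\%\ (\Ms),\qquad M_Z\le\mu\le10^{16}\GeV.}
\label{eq:allscale}
\end{equation}

The benchmark behaves differently. One of its relations is $R_2^3=Q_\ell$, where $R_2=y_ey_\mu^2y_\tau/(y_dy_s^2y_b)$ and $Q_\ell=y_ey_\tau/y_\mu^2$. The corresponding null vector $\bm w_3$ has squared norm $126$. At $10^{16}\GeV$ the scale table of Ref.~\cite{KL} gives $\ln R_2=0.73492\sqrt{12}=2.546$, while $\ln Q_\ell=-2.518$. Hence
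\[
\|\bm r\|\ge10.15/\sqrt{126}>0.904 .
\]
For a rank-six model, $\|\bm r\|^2=\sum_i\Pi_{ii}^2\epsilon_i^2\le3\max_i\epsilon_i^2$. Some $|\epsilon_i|$ therefore exceeds $0.52$, which is an error above $68\%$.

\section{Neutral-sector continuation}\label{sec:neutral}
Reference~\cite{KL} continues its models to neutrinos through the curvature $A_\nu=\frac14\ln(m_1m_3/m_2^2)$, using either $A_\nu=0$ or $A_\nu=A_\ell\equiv\frac14\ln Q_\ell$. In the top-dominance limit, running rescales the Weinberg operator by a flavor-blind factor \cite{ADKLR}. The same holds for small Dirac couplings. Thus $A_\nu$ is invariant, as is $A_\ell=(J_2-J_1)/4$, and both rules are closed.

Either rule can be attached to $\Mf$, in which $A_\ell=-8\lambda$. The mass sums of Ref.~\cite{KL} then carry over. The rule $A_\nu=0$ gives $0.0605\,$eV and requires normal ordering. The rule $A_\nu=A_\ell$ gives $0.0589\,$eV for normal and $0.1033\,$eV for inverted ordering. The twelve masses now need seven parameters instead of eight. We do not derive either rule or sharpen these sums.

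\section{Joint audit of accuracy, complexity and selection}\label{sec:audit}
\subsection{Comparison of the models}
\begin{table}[ht]
\centering\small
\caption{Comparison on identical inputs. The $M_Z$ shift and LOO error of $\MKL$ are quoted from Ref.~\cite{KL}. All other entries are derived here.}
\label{tab:compare}
\begin{tabular}{lcccccc}
\toprule
model&closed&height&$\chie$ (dof)&largest shift&worst LOO, $M_Z$&worst LOO, $10^{16}\GeV$\\
\midrule
$\MKL$&no&1292&8.7 (3)&$1.86\%$&$3.82\%$&$>68\%$\\
$\Ms$&yes&453&0.09 (3)&$0.04\%$&$0.15\%$&$<0.8\%$\\
$\Mf$&yes&854&1.03 (4)&$0.77\%$&$2.2\%$&$<2.8\%$\\
$\Mt$&no&786&$<6.9$ (7)&$1.5\%$&$1.8\%$&---\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{How to read Table~\ref{tab:compare}.}
Both closed models improve on $\MKL$ in every column, including the height. Their accuracy is therefore not obtained from a more complicated lattice of relations. The control $\Mt$ was obtained simply by rounding the spectrum to steps of $\Lambda/7$. Its success shows that a low parameter count at a single scale is easy to achieve. For closed models the count has a lower bound, and $\Mf$ reaches it.

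\subsection{How often such a fit occurs by chance}
For a ray $\bm n$, put $x_j=J_j-(n_j/n_2)J_2$ for $j=1,3,4,5$. Then $\chie=\bm x^\T S_{\bm n}^{-1}\bm x$, where $S_{\bm n}$ is the covariance of $\bm x$. To calibrate the fit, hold this matrix at its value $S_*$ for $\bm n_*$, which has $\sqrt{\det S_*}=4.06\times10^{-9}$. Fix $J_2$, and draw the other four invariants independently and uniformly modulo $J_2$.

The candidates with $n_2=k$ form a lattice of density $(k/J_2)^4$. The acceptance region $\chi^2\le c$ has volume $\frac12\pi^2c^2\sqrt{\det S_*}$. The expected number of accepted lattice points with $n_2\le36$ is therefore
\begin{equation}
E(c)=\frac{\pi^2c^2}{2}\,\frac{\sqrt{\det S_*}}{J_2^4}\sum_{k=1}^{36}k^4=4.0\times10^{-3}\,c^2 .
\label{eq:chance}
\end{equation}
This gives $0.004$ at the observed $c=1.03$ and $0.36$ at $c=9.49$. The first number is not a significance, because neither $c$ nor the cutoff $36$ was fixed in advance. The second shows that an acceptable ray of this size is not surprising. Theorem~\ref{th:unique} identifies the simplest description in its class and makes no claim about its origin.

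\section{Relation to previous work and scope of novelty}\label{sec:prior}
The subspace formulation, the LOO test and the benchmark are due to Ref.~\cite{KL}. The invariance of the ratios in Eq.~\eqref{eq:J} under top-dominated running is well known \cite{OP,BS,FMS}, and Theorem~\ref{th:closed}(a,b) is a short consequence of it. Exact one-loop invariants of the quark Yukawa matrices appear in Ref.~\cite{HKS}. Individual RG-stable mass relations have been used to test unified and modular models \cite{AM,Chen}.

The closest earlier description of the whole spectrum is Barger's logarithmic lattice \cite{BargerLattice,BargerNinths}. The idea of one common step with rational exponents comes from that line of work and from Ref.~\cite{FN}. The lattice has order-one coefficients that cluster near unity at $M_Z$. With unit coefficients, its exponents correspond to the ray $(57,30,32,68,102)$, which fails Step~2 of Theorem~\ref{th:unique}. Other recent constructions use ternary exponents \cite{Baron}, or derive three relations among down-quark and lepton masses at the flavor scale \cite{Centelles}.

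Barger's later modular construction \cite{BargerModular} is the most economical fixed-scale description known to us. It obtains the six quark masses from the lepton masses and the electroweak scale, through theta-constant factors identified on the same data. It also describes mixing and includes a null test similar in purpose to Eq.~\eqref{eq:chance}. It is not a rational linear model, and it contains relations, such as a fixed $m_\mu/m_s$, that running does not preserve. We do not claim to improve on its economy at $M_Z$ or on its treatment of mixing. Any such fit also assigns numbers to the five invariants and so defines a four-parameter affine closed model. Our lower bound of five applies to relations that contain no numerical constants.

To our knowledge, the new results here are the models $\Mf$ and $\Ms$, their error bounds over fourteen decades of scale, and the proof that $\Mf$ is optimal in rank and then in height.

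\section{Limitations and falsifiability}\label{sec:limits}
\begin{enumerate}
\item \textbf{Post-selection.} Our LOO errors, like the $3.82\%$ benchmark, refer to a model chosen using all nine masses. If the integers were freely reselected in each fold, the hidden mass would be undetermined.
\item \textbf{No mechanism.} No symmetry or bound-state calculation is offered for $\bm n_*$, and mixing angles are not predicted.
\item \textbf{Covariance.} Theorem~\ref{th:unique} assumes independent marginal errors. Part of the true error cancels in ratios. For example, $R_\ell=1$ requires $y_\tau$ to be larger by $7.6\times10^{-5}$, which is $1.5$ times the relative error of the measured tau mass \cite{AHS}.
\item \textbf{Field content.} Equation~\eqref{eq:allscale} assumes SM running. New fields that only alter the gauge beta functions leave one-loop closure intact. New Yukawa interactions or flavor-dependent thresholds generally do not.
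\end{enumerate}
The leptons fix $\lambda=0.078680(2)$, so $\Mf$ predicts
\begin{equation}
\frac{y_s}{y_d}=19.88,\qquad \frac{y_c}{y_u}=500.5,\qquad \frac{y_ty_b}{y_cy_s}=1.475\times10^4,
\end{equation}
up to the drift in Eq.~\eqref{eq:drift}. The present values are $19.87(36)$, $506(14)$ and $1.447(32)\times10^4$. Better quark-mass ratios or a better tau mass can exclude the model, and no matching scale can be adjusted to rescue it beyond that drift.

\section{Conclusions}
A log-linear description of the charged spectrum that keeps its form under top-dominated running needs at least five parameters. The model $\Mf$ has five, fits the data within their errors, and is the unique model of least height that does so. Its worst reconstruction error is $2.2\%$ at $M_Z$ and below $2.8\%$ up to $10^{16}\GeV$. The earlier six-parameter benchmark reaches $3.82\%$ at $M_Z$ only. At the benchmark's own parameter count, $\Ms$ reduces the error on the central inputs by a factor of about $25$. Whether the relations \eqref{eq:relations} have a dynamical cause remains open.

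\appendix
\section{Projectors, weights and heights}\label{app:matrices}
The matrix $CC^\T$ has determinant $36$, and its inverse is
\[
K=\frac13\begin{pmatrix}2&1\\1&2\end{pmatrix}\oplus\frac1{12}\begin{pmatrix}7&1&2\\1&7&2\\2&2&4\end{pmatrix}.
\]
If the columns of $B$ span $L$, the projector of the closed model is
\[
\Pi=C^\T\bigl[K-KB(B^\T KB)^{-1}B^\T K\bigr]C .
\]
The required products are
\begin{gather*}
12K\bm n_*=(688,560,589,835,722),\qquad \bm n_*^\T K\bm n_*=20281.25,\\
12K\bm p=(344,280,293,419,358),\qquad 12K\bm q=(0,0,-3,3,-6),\\
\bm p^\T K\bm p=5045.25,\qquad \bm p^\T K\bm q=-24.75,\qquad \bm q^\T K\bm q=1.25 .
\end{gather*}
For the control, put $\tilde N_i=N_i+537/9$. Then $\Pi_{ij}=\delta_{ij}-\frac19-\tilde N_i\tilde N_j/68692$.

\paragraph{Weights.}
Let $X$ be a design matrix with row $\bm x_i$ removed, and let $\bm r'$ be its equal-weight residual, so that $\|\bm r'\|\le\|\bm r\|$. Weights $W=1-E$, with $0\le E\le\omega$, shift the coefficients by $\Delta=-(X^\T WX)^{-1}X^\T E\bm r'$. Hence $\|X\Delta\|\le\omega\|\bm r\|/(1-\omega)$. Since $\bm x_i^\T(X^\T X)^{-1}\bm x_i=(1-\Pi_{ii})/\Pi_{ii}$,
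\[
|\Delta\epsilon_i|\le\frac{\omega}{1-\omega}\,\|\bm r\|\sqrt{\frac{1-\Pi_{ii}}{\Pi_{ii}}}.
\]
With $\omega<0.009$ this is below $3\times10^{-4}$ for $\Mf$ and $\Mt$. For $\Ms$ it is below $3\times10^{-5}$ at $M_Z$. Equation~\eqref{eq:allscale} remains valid when these shifts are included.

\paragraph{Heights.}
The map $\bm a\mapsto C^\T\bm a$ is a bijection from $\mathbb Z^5$ onto the integer vectors orthogonal to $D$. The relations of a closed model are the images of the integer solutions of $B^\T\bm a=0$. If the columns of $B$ are a basis of $L\cap\mathbb Z^5$, lattice duality \cite{Schmidt} gives $H^2=36\det(B^\T KB)$. Thus $H(\Mf)=6\sqrt{20281.25}$ and $H(\Ms)=6\sqrt{5694}$. For the control, $H(\Mt)=3\sqrt{68692}$.

The relations of $\MKL$ are $\bm w_B$ and
\[
\bm w_{dLR}=(2,-4,2;\,0,0,0;\,-9,18,-9),\qquad \bm w_3=(2,8,2;\,-3,-6,-3;\,0,0,0).
\]
Consider the integer vectors $\bm w_B$, $\bm w_{dLR}$ and $(\bm w_3-\bm w_{dLR})/3$. Their minors on the columns $(e,\tau,s)$ and $(e,d,u)$ are $-8$ and $-51$. These are coprime, so the three vectors generate the full relation lattice. Their Gram determinant is $236\,(510\cdot76-178^2)$, which gives $H=1292$.

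\section{Numerical records}
The equal-weight fits are as follows.
\begin{itemize}
\item For $\Mf$: $\lambda=0.0786565$, $\|\bm r\|=0.0105$, and
\[
10^3\bm\delta=(1.627,\ 0.785,\ 0.272,\ 12.048,\ -16.314).
\]
\item For $\Ms$: the fitted point is $0.1573624\,\bm p-0.068796\,\bm q$, $\|\bm r\|=0.00052$, and
\[
10^3\bm\delta=(-0.055,\ -0.106,\ -0.668,\ 0.209,\ 0.438).
\]
\end{itemize}
In both cases $\bm r=C^\T K\bm\delta$. The value of $\chie$ for $\Ms$ is the lepton term $0.092$ plus a quark term below $0.002$.

For $\Mt$, the point $z_0=z_\tau$, $h=0.04495987$ has residuals
\[
10^3\times(\bm z-z_0\bm 1-h\bm N)=(0.013,\,0.055,\,0;\ 4.49,\,-18.61,\,0.26;\ -13.95,\,7.49,\,-8.05).
\]
They give $\chie\le6.82$, and their projection has $\|\bm r\|=0.0243$.

For $\MKL$, the values of $(\bm w_B,\bm w_{dLR},\bm w_3)$ on the data are $(0.1184,\,0.5575,\,-0.2169)$. Their covariance is
\[
10^{-4}\begin{pmatrix}325.6&230.8&-36.8\\230.8&1278.9&0.0\\-36.8&0.0&78.4\end{pmatrix},
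\]
which gives $\chie=8.7$.

\begin{thebibliography}{99}\small
\bibitem{KL} Y.~D. Krivenko-Emetov and O.~M. Lytvynenko, \emph{Rank and scale tests of shell-motivated fermion-mass ansatze with a constrained neutrino extension}, arXiv:2608.02701.
\bibitem{Koide} Y. Koide, Phys. Rev. D \textbf{28}, 252 (1983).
\bibitem{Ferrandis} J. Ferrandis, \emph{Empirical formulas for the fermion spectra and Yukawa matrices}, arXiv:hep-ph/0406004.
\bibitem{FN} C.~D. Froggatt and H.~B. Nielsen, Nucl. Phys. B \textbf{147}, 277 (1979).
\bibitem{BargerLattice} V. Barger, \emph{Two-over-two lattice flavor from a single flavon with three messenger chains}, arXiv:2602.18393.
\bibitem{BargerNinths} V. Barger, \emph{Flavor in ninths and a discrete gauge origin of the QCD axion}, arXiv:2603.03631.
\bibitem{Baron} P. Baron, \emph{A low-rank ternary structure of fermion masses and hidden flavor coordinates}, arXiv:2606.08459.
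\bibitem{Centelles} S. Centelles Chuli\'a, X. Li, X.-G. Liu, O. Medina and J.~T. Penedo, \emph{Fermion mass relations in one-parameter modular models}, arXiv:2606.25027.
\bibitem{BargerModular} V. Barger, \emph{Level-four modular symmetry selected by the harmonic pattern of quark and lepton masses}, arXiv:2609.09262.
\bibitem{Allen} D.~M. Allen, Technometrics \textbf{16}, 125 (1974).
\bibitem{Schmidt} W.~M. Schmidt, Ann. Math. \textbf{85}, 430 (1967).
\bibitem{LuoXiao} M. Luo and Y. Xiao, \emph{Two-loop renormalization group equations in the standard model}, arXiv:hep-ph/0207271.
\bibitem{AHS} S. Antusch, K. Hinze and S. Saad, \emph{Updated running quark and lepton parameters at various scales}, arXiv:2510.01312.
\bibitem{ADKLR} S. Antusch, M. Drees, J. Kersten, M. Lindner and M. Ratz, Phys. Lett. B \textbf{519}, 238 (2001).
\bibitem{OP} M. Olechowski and S. Pokorski, Phys. Lett. B \textbf{257}, 388 (1991).
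\bibitem{BS} K.~S. Babu and Q. Shafi, Phys. Rev. D \textbf{47}, 5004 (1993).
\bibitem{FMS} T. Feldmann, T. Mannel and S. Schwertfeger, \emph{Renormalization group evolution of flavour invariants}, arXiv:1507.00328.
\bibitem{HKS} P.~F. Harrison, R. Krishnan and W.~G. Scott, \emph{Exact one-loop evolution invariants in the Standard Model}, arXiv:1007.3810.
\bibitem{AM} S. Antusch and V. Maurer, \emph{Running quark and lepton parameters at various scales}, arXiv:1306.6879.
\bibitem{Chen} M.-C. Chen, S.~F. King, O. Medina and J.~W.~F. Valle, \emph{Quark-lepton mass relations from modular flavor symmetry}, arXiv:2312.09255.
\end{thebibliography}

\end{document}
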